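\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{theoA}{Theorem}
\renewcommand{\thetheoA}{\Alph{theoA}}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{introquestion}{Question}

\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Or}{\mathrm{Or}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\sslash}{/\!\!/}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\hocolim}{hocolim}

\begin{document}

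\title{Representation theorems for equivariant homology theories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 55N91; Secondary: 55P42, 20J05, 03E50}
\keywords{equivariant homology theories, induction structures, groupoid spectra, representation theorems, acyclic groups}

\begin{abstract}
We prove that every proper equivariant homology theory in the sense of L\"uck, including its induction structure, comes from a spectrum over the category of groupoids and faithful functors. The same holds for virtually cyclic isotropy. This answers a question of Lackmann. The proof shows that such a theory is the same as a homology theory for one universal group whose coefficients are trivial on centralisers. For arbitrary isotropy the representation theorem fails, and for continuous theories it is equivalent to the continuum hypothesis. It also fails, already on finite cyclic groups, if induction along all homomorphisms is to be represented.
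\end{abstract}

\maketitle

\section{Introduction}

An \emph{equivariant homology theory} $\HH^?_*$ in the sense of L\"uck \cite[Sec.~1]{Lu02}, \cite[Sec.~6]{LR} consists of a $G$-homology theory $\HH^G_*$ for every discrete group $G$, together with induction isomorphisms
\[\mathrm{ind}_\alpha\colon \HH^H_*(X)\xrightarrow{\ \cong\ }\HH^G_*(G\times_\alpha X)\]
for all homomorphisms $\alpha\colon H\to G$ whose kernel acts freely on $X$. This is the language in which the Baum--Connes and Farrell--Jones conjectures, their inheritance properties and the equivariant Chern characters are formulated. The standard source of examples is a \emph{groupoid spectrum}: a functor $E$ from small groupoids and faithful functors to spectra which sends equivalences to weak equivalences. It defines a theory
\[H^G_*(X;E)=\pi_*\bigl(X^?_+\wedge_{\Or(G)}E(?\sslash G)\bigr),\]
where $T\sslash G$ is the transport groupoid of the $G$-set $T$ \cite{DL}, \cite[Prop.~6.8]{LR}. We call a theory \emph{representable} if it is isomorphic to one of this form.

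Lackmann \cite[Thm.~A]{La} proved that every homology theory on diagrams over a countable category comes from a diagram spectrum. This covers, for instance, proper $G$-homology theories for one countable group $G$. He asked whether there is a representation theorem for equivariant homology theories \cite[Question~1]{La}. We answer this question, and determine the limits of the positive answer.

By a \emph{family} we mean a non-empty class $\F$ of groups that is closed under subgroups and isomorphisms and has only a set of isomorphism types. A theory \emph{on $\F$} is defined for all groups $G$, but only on $G$-CW-complexes with isotropy groups in $\F$. Our first result is proved as Theorem~\ref{main}.

\begin{theoA}\label{A}
Let $\F$ be a family of finitely generated groups with countably many isomorphism types, for example the finite, the virtually cyclic or the virtually polycyclic groups. For every equivariant homology theory $\HH^?_*$ on $\F$, there are a groupoid spectrum $E$ and an isomorphism
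\[\HH^?_*(-)\cong H^?_*(-;E)\]
compatible with induction. Every morphism $H^?_*(-;E)\to H^?_*(-;E')$ of theories on $\F$ is induced by a zig-zag of maps of groupoid spectra. In particular, $E$ is unique up to weak equivalence on connected groupoids with vertex groups in $\F$.
\end{theoA}

No countability is assumed of the groups $G$ or of the coefficients. The theorem covers the isotropy groups occurring in the sources of the Baum--Connes and Farrell--Jones assembly maps. It applies to equivariant bordism, the example singled out in \cite{La}; an extension of that particular theory to orbispaces is also provided by \cite{Pa}. The cohomological version holds for every family, cf.\ Theorem~\ref{coh}.

The difficulty is one of coherence. Representing each $\HH^G_*$ separately gives spectra that are related only by non-unique morphisms in homotopy categories, whereas $E$ has to be a functor. We avoid this by moving the whole theory to a single group. Call a group $U$ \emph{universal for $\F$} if every $K\in\F$ embeds into $U$, uniquely up to conjugation, with acyclic centraliser. Every family has a universal group, and Hall's universal locally finite group is one for the finite groups. The following is proved as Theorems~\ref{classification} and~\ref{finite}.

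\begin{theoA}\label{B}
Let $U$ be universal for the family $\F$. Then $\HH^?_*\mapsto\HH^U_*$ is an equivalence of categories from equivariant homology theories on $\F$ to those $U$-homology theories $h_*$ on $\F$ for which $C_U(K)$ acts trivially on $h_*(U/K)$ for all subgroups $K\le U$ in $\F$.

Moreover, a system of homology theories for the finite groups, with induction isomorphisms along injective homomorphisms, extends uniquely to a proper equivariant homology theory for all discrete groups.
\end{theoA}

Thus the entire induction structure amounts to a condition on one coefficient system. The model for $U$ is Schwede's universal compact Lie group \cite{Sch}, which describes the orbispaces of Gepner--Henriques \cite{GH} by actions of a single topological monoid. There the relevant spaces of embeddings are contractible. Here we make do with acyclic centralisers, which a homology theory cannot tell from trivial ones. Replacing contractibility by acyclicity is the idea of Kan--Thurston \cite{KT} and Baumslag--Dyer--Heller \cite{BDH}, used equivariantly by Leary \cite{Le}. Our acyclicity comes from the theorem of Varadarajan and Berrick on binate groups \cite{Va,Ber}.

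For unrestricted isotropy the answer changes. Following \cite{BEL}, a theory is \emph{continuous} if $\colim_i\HH^{G_i}_*(\pt)\to\HH^G_*(\pt)$ is bijective whenever $G$ is the directed union of subgroups $G_i$. The next result is proved in Section~\ref{sec:large}. It uses the failure of Brown representability found by Christensen--Keller--Neeman \cite{CKN}.

\begin{theoA}\label{C}
There is an equivariant homology theory, defined on all $G$-CW-complexes, which is not representable. Furthermore, the following are equivalent:
\begin{itemize}
\item[(a)] $2^{\aleph_0}=\aleph_1$.
\item[(b)] Every equivariant homology theory on the family of countable groups is representable.
\item[(c)] Every continuous equivariant homology theory is representable.
\end{itemize}
\end{theoA}

Finally, some later treatments \cite{Lu20,KLL} require induction maps for \emph{all} homomorphisms and spaces, and obtain examples from functors defined on all functors of groupoids. We call these theories \emph{extended}. Theorem~\ref{A} applies to their underlying theories, but the additional maps can be incoherent. This is shown in Section~\ref{sec:extended}.

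\begin{theoA}\label{D}
There is an extended equivariant homology theory which does not come from an equivalence-preserving functor from groupoids and all functors to spectra. This failure already occurs on finite cyclic groups.
\end{theoA}

\subsection*{Further directions}
Two cases are not covered by our methods.

\begin{introquestion}
Does Theorem~\ref{A} have an analogue for totally disconnected groups and compact open isotropy?
\end{introquestion}

\begin{introquestion}
Theorem~\ref{coh} represents an equivariant cohomology theory on any given family. Can one groupoid spectrum be chosen for all families at once?
\end{introquestion}

\subsection*{Organisation of the paper}
\begin{itemize}
\item Section~\ref{sec:prelim} fixes definitions and recalls what is known over a single category.
\item Section~\ref{sec:reduction} constructs universal groups and proves Theorem~\ref{B}.
\item Section~\ref{sec:rep} constructs the representing spectrum and proves Theorem~\ref{A}.
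\item Sections~\ref{sec:large} and~\ref{sec:extended} prove Theorems~\ref{C} and~\ref{D}.
\end{itemize}

\section{Equivariant homology theories and groupoid spectra}\label{sec:prelim}

Groups are discrete, spaces are compactly generated, and spectra are orthogonal spectra. Homotopy colimits are given by the Bousfield--Kan formula. In the definitions of this section, $\F$ may also be the class of all groups.

\subsection{Induction structures}

A \emph{$G$-homology theory on $\F$} is a $\Z$-graded homology theory with values in abelian groups on $G$-CW-pairs with isotropy in $\F$. It satisfies homotopy invariance, exactness, excision and the disjoint union axiom. We mostly omit subcomplexes from the notation.

A map $(\alpha,f)\colon(H,X)\to(G,Y)$ consists of a homomorphism $\alpha\colon H\to G$ and an $\alpha$-equivariant map $f$. It determines a $G$-map $\bar f\colon\alpha_*X=G\times_\alpha X\to Y$. We call it \emph{admissible} if $\ker\alpha$ acts freely on $X$, that is, if $\alpha$ is injective on the isotropy groups of $X$. Admissible maps are closed under composition. On writing $(\alpha,f)_*=\HH^G_*(\bar f)\circ\mathrm{ind}_\alpha$, L\"uck's axioms take the following form.

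\begin{defi}\label{def}
An \emph{equivariant homology theory on $\F$} consists of a $G$-homology theory $\HH^G_*$ on $\F$ for every group $G$, and of homomorphisms $(\alpha,f)_*\colon\HH^H_*(X)\to\HH^G_*(Y)$ for all admissible maps of pairs, subject to these conditions.
\begin{itemize}
\item[(E1)] The maps $(\alpha,f)_*$ are functorial, commute with boundary maps, and extend the functoriality of $\HH^G_*$.
\item[(E2)] If $\bar f$ is a homeomorphism of pairs, then $(\alpha,f)_*$ is bijective.
\item[(E3)] For $g\in G$, the map $(c_g,\,x\mapsto gx)$ induces the identity, where $c_g(h)=ghg^{-1}$.
\end{itemize}
Morphisms are transformations of homology theories commuting with all $(\alpha,f)_*$. A theory on the family of finite groups is called \emph{proper}.
\end{defi}

The transport groupoid $T\sslash G$ has object set $T$ and morphisms $g\colon t\to gt$. An admissible map of orbits induces a faithful functor of transport groupoids. These functors define the maps $(\alpha,f)_*$ on $H^?_*(-;E)$ for a groupoid spectrum $E$ \cite[Prop.~6.8]{LR}.

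A map of groupoid spectra is an \emph{$\F$-equivalence} if it is a weak equivalence on all connected groupoids with vertex groups in $\F$. It then induces an isomorphism of theories on $\F$. The backward arrows in the zig-zags of Theorem~\ref{A} are required to be $\F$-equivalences.

\subsection{Homology theories over one category}

Let $\C$ be a small category. We consider homology theories on contravariant $\C$-spaces, as in \cite[Sec.~5.1]{La}. A covariant functor $D$ from $\C$ to spectra \emph{represents} the theory $\pi_*(X_+\wedge_\C D)$, where $X$ is a free $\C$-CW-complex. This construction preserves weak equivalences in $D$. For $\C=\Or(G,\F)$, passage to fixed points identifies these theories with $G$-homology theories on $\F$ \cite[Sec.~7]{DL}.

\begin{lemma}\label{standard}
Let $h_*$ be a homology theory over $\C$ and $f$ a map of free $\C$-CW-complexes.
\begin{itemize}
\item[(a)] If $f$ induces isomorphisms on Bredon homology with coefficients in every coefficient system $h_q$, then $h_*(f)$ is bijective.
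\item[(b)] If $f$ is objectwise an integral homology isomorphism, then $h_*(f)$ is bijective.
\item[(c)] The functor $h_*$ takes homotopy colimits over directed posets to colimits.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), compare the Atiyah--Hirzebruch spectral sequences, which converge by the disjoint union axiom. In (b), $f$ induces a quasi-isomorphism of non-negative chain complexes of free $\Z\C$-modules. This is a chain homotopy equivalence, so (a) applies. For (c), the simplicial filtration gives a spectral sequence whose $E^2$-term consists of the derived functors of the colimit, and directed colimits are exact.
\end{proof}

\begin{thm}\label{single}
\begin{itemize}
\item[(a)] \textup{\cite[Thm.~A]{La}} If $\C$ is countable, then every homology theory over $\C$ is represented by a $\C$-spectrum. Every morphism of represented theories is induced by a morphism in the derived category of $\C$-spectra.
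\item[(b)] If $\C$ has at most $\aleph_1$ morphisms, then every homology theory over $\C$ is represented by a $\C$-spectrum.
\end{itemize}
\end{thm}

\begin{proof}[Proof of (b)]
This is a combination of known results. Let $\mathcal T$ be the derived category of $\C$-spectra. By the duality argument of \cite[Sec.~5.2]{La}, it suffices to show that every cohomological functor $F$ on the compact objects $\mathcal T^c$ has the form $yX=\mathcal T(-,X)|_{\mathcal T^c}$.

By induction over cells, $\mathcal T^c$ has a skeleton with at most $\aleph_1$ morphisms. Hence the flat functor $F$ has projective dimension at most $2$ \cite{Si}. We conclude as in \cite[Rem.~11.12]{Bel}. Choose a resolution $0\to yX_2\to yX_1\to yX_0\to F\to0$ with the $X_i$ sums of compact objects. It is induced by maps $X_2\to X_1\to X_0$ with zero composite. The second map therefore factors through the cone $Y$ of the first. Then $yY\to yX_0$ is injective with cokernel $F$, so the cone of $Y\to X_0$ represents $F$.
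\end{proof}

\section{Reduction to a single group}\label{sec:reduction}

We first construct universal groups. We then associate to every $G$-CW-complex a $U$-CW-complex which has the same homology in every equivariant homology theory.

\subsection{Universal groups}

\begin{defi}
A group $U$ is \emph{universal} for the family $\F$ if:
\begin{itemize}
\item[(U1)] every $K\in\F$ embeds into $U$, and any two embeddings of $K$ differ by an inner automorphism of $U$;
\item[(U2)] for every $K\le U$ in $\F$, the centraliser $C_U(K)$ has the integral homology of a point.
\end{itemize}
\end{defi}

A group $C$ is \emph{binate} if for every finitely generated $L\le C$ there are a homomorphism $\varphi\colon L\to C$ and $u\in C$ with $l=u\varphi(l)u^{-1}\varphi(l)^{-1}$ for all $l\in L$. Binate groups are acyclic \cite{Va,Ber}. Hall's group \cite{Ha} is the countable locally finite group satisfying (U1) for all finite groups.

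\begin{prop}\label{universal}
Every family $\F$ has a universal group. It can be chosen countable if $\F$ is as in Theorem~\ref{A}, and of cardinality $2^{\aleph_0}$ if $\F$ is the family of countable groups. Hall's group is universal for the finite groups.
\end{prop}

\begin{proof}
Choose an infinite regular cardinal $\kappa$ such that every member of $\F$ has fewer than $\kappa$ generators. Let $U_0$ be the direct sum of representatives of the isomorphism types in $\F$. Let $U_{\beta+1}$ be the HNN extension of $U_\beta\times U_\beta$ with one stable letter for each isomorphism between subgroups with fewer than $\kappa$ generators. Embed $U_\beta$ into it as $U_\beta\times1$. Take unions at limit ordinals, and put $U=\bigcup_{\beta<\kappa}U_\beta$. Every subgroup of $U$ with fewer than $\kappa$ generators lies in some $U_\beta$, so (U1) holds. The cardinalities are as claimed if we take $\kappa=\aleph_0$ and $\kappa=\aleph_1$, respectively.

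Let $K\le U$ belong to $\F$ and let $L\le C_U(K)$ be finitely generated. Both lie in some $U_\beta$. Since they commute, the maps
\[K\times L\to U_\beta\times U_\beta,\qquad (k,l)\mapsto(k,l)\quad\text{and}\quad(k,l)\mapsto(kl,l),\]
are injective homomorphisms. Some $u\in U$ conjugates the first into the second. Then $u$ centralises $K=K\times1$, and so does $\varphi(l)=(1,l)$. Moreover $u\varphi(l)u^{-1}\varphi(l)^{-1}=(l,1)=l$. Thus $C_U(K)$ is binate.

In Hall's group, $M=KL$ is finite. By (U1), the inclusion of $M=M\times1$ extends to an embedding of $M\times M$. The same argument applies with $M$ in place of $U_\beta$.
\end{proof}

From now on, $U$ is universal for the family $\F$, and $\OO=\Or(U,\F)$.

\subsection{Transport to the universal group}\label{sec:transport}

For a group $G$, let $\Gamma(G)$ consist of those subgroups of $G\times U$ which belong to $\F$ and meet both factors trivially. These are the graphs of the injections $L\to U$ with $L\le G$ in $\F$. Let $W_G$ be a classifying space for $\Gamma(G)$: a $(G\times U)$-CW-complex whose fixed point sets are contractible for members of $\Gamma(G)$ and empty otherwise. Both factors act freely on $W_G$.

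For a $G$-CW-complex $X$ with isotropy in $\F$, put
\[\rho X=(X\times W_G)/G.\]
This is a $U$-CW-complex with isotropy in $\F$. The projections give admissible maps
\begin{equation}\label{span}
(G,X)\xleftarrow{\ p\ }(G\times U,\,X\times W_G)\xrightarrow{\ r\ }(U,\rho X).
\end{equation}

\begin{lemma}\label{key}
For every equivariant homology theory on $\F$, the maps $p_*$ and $r_*$ are bijective.
\end{lemma}

\begin{proof}
For $r$ this is (E2). For $p$, by (E2), we have to consider the $G$-map $X\times W_G/U\to X$. Let $L\le G$ belong to $\F$. Since $U$ acts freely on $W_G$, each point of $W_G$ lying over $(W_G/U)^L$ is fixed by the graph of a unique homomorphism $\varphi\colon L\to U$. This homomorphism is injective. Hence
\[(W_G/U)^L=\Bigl(\coprod_{\varphi\colon L\hookrightarrow U}W_G^{\mathrm{graph}(\varphi)}\Bigr)\Big/U.\]
By (U1), $U$ permutes the summands transitively. Each summand is contractible, and its stabiliser $C_U(\varphi(L))$ acts freely on it. So $(W_G/U)^L$ is a classifying space of this centraliser, and is acyclic by (U2). Therefore $X^L\times(W_G/U)^L\to X^L$ is a homology isomorphism, and Lemma~\ref{standard}(b) applies. The case of pairs follows from the five lemma.
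\end{proof}

We obtain isomorphisms of $G$-homology theories
\[\theta^G=r_*p_*^{-1}\colon\HH^G_*(X)\xrightarrow{\ \cong\ }\HH^U_*(\rho X).\]

Let $(\alpha,f)\colon(H,X)\to(G,Y)$ be admissible. As $\alpha$ is injective on the isotropy groups of $X$, the homomorphism $\alpha\times\id_U$ takes the isotropy groups of $X\times W_H$ into $\Gamma(G)$. So there is an $(\alpha\times\id_U)$-equivariant map $e\colon X\times W_H\to W_G$, unique up to equivariant homotopy. It defines a $U$-map
\[\rho(\alpha,f)\colon\rho X\to\rho Y,\qquad[x,w]\mapsto[f(x),e(x,w)].\]
This map does not depend on any homology theory. By the uniqueness of $e$, it is functorial up to $U$-homotopy of pairs.

Similarly, let $G=U$ and let $\Delta\colon U\to U\times U$ be the diagonal. There is a $\Delta$-equivariant map $d\colon X\to W_U$, unique up to homotopy. It defines a $U$-map
\[\delta\colon X\to\rho X,\qquad x\mapsto[x,d(x)],\]
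which is natural up to homotopy.

\begin{lemma}\label{compat}
For every equivariant homology theory on $\F$, we have
\[\theta^G\circ(\alpha,f)_*=\rho(\alpha,f)_*\circ\theta^H\qquad\text{and}\qquad\theta^U=\delta_*.\]
\end{lemma}

\begin{proof}
The map $(\alpha\times\id_U,\,(x,w)\mapsto(f(x),e(x,w)))$ is admissible. Together with $(\alpha,f)$ and $(\id_U,\rho(\alpha,f))$, it forms a map between the diagrams \eqref{span} for $X$ and $Y$. This gives the first formula. The admissible map $s=(\Delta,\,x\mapsto(x,d(x)))$ satisfies $ps=\id$ and $rs=(\id_U,\delta)$. This gives the second.
\end{proof}

\subsection{The classification}

An element $c\in C_U(K)$ acts on $U/K$ by the $U$-map $R_c(uK)=ucK$.

\begin{thm}\label{classification}
The functor $\HH^?_*\mapsto\HH^U_*$, from equivariant homology theories on $\F$ to $U$-homology theories on $\F$, is fully faithful. A theory $h_*$ lies in its essential image if and only if $h_*(R_c)=\id$ for all $K\le U$ in $\F$ and all $c\in C_U(K)$.
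\end{thm}

\begin{proof}
\emph{Full faithfulness.} A morphism $\HH^?_*\to\KK^?_*$ commutes with $\theta$, so it is determined by its component at $U$. Conversely, given $t\colon\HH^U_*\to\KK^U_*$, put
\[t^G_X=(\theta^G)^{-1}\circ t_{\rho X}\circ\theta^G.\]
By Lemma~\ref{compat} and the naturality of $t$, these maps commute with all admissible maps, and $t^U=t$.

\emph{Necessity of the condition.} The inclusion $j\colon(K,\pt)\to(U,U/K)$ of the trivial coset induces an isomorphism. For $c\in C_U(K)$ we have
\[(\id_U,R_c)\circ j=(c_c,\,x\mapsto cx)\circ j.\]
So $R_c$ induces the identity by (E3).

\emph{Sufficiency.} Given $h_*$, define $\HH^G_*(X,A)=h_*(\rho X,\rho A)$ and $(\alpha,f)_*=h_*(\rho(\alpha,f))$. These are $G$-homology theories, and (E1) holds. For (E3), take $e(x,w)=(g,1)w$; then the induced map on $\rho X$ is the identity.

For (E2), let $Y=\alpha_*X$, so that $\rho Y=(X\times\alpha^*W_G)/H$. Consider the $(H\times U)$-map
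\[(\pr_X,e)\colon X\times W_H\to X\times\alpha^*W_G.\]
Both sides have isotropy in $\Gamma(H)$, because $\alpha$ is injective on the isotropy groups of $X$. For $L\in\Gamma(H)$ with $X^L\neq\emptyset$, both $W_H^L$ and $(\alpha^*W_G)^L$ are contractible. Hence the map is an equivariant homotopy equivalence, and so is its quotient $\rho(\alpha,f)$. Thus $\HH^?_*$ is an equivariant homology theory.

It remains to see that $\delta_*\colon h_*(X)\to h_*(\rho X)=\HH^U_*(X)$ is bijective. By Lemma~\ref{standard}(a), it suffices to check this for Bredon homology with coefficients in $M=h_q|_\OO$.

Let $\mathcal S$ be the category of connected groupoids with vertex groups in $\F$ and isomorphism classes of faithful functors. It is equivalent to the category of groups in $\F$ and conjugacy classes of injections. The functor $-\sslash U\colon\OO\to\mathcal S$ sends the map $U/K\to U/L$, $uK\mapsto ug^{-1}L$, to the class of $c_g\colon K\to L$. By (U1), this functor is essentially surjective and full. Two maps have the same image exactly if they differ by precomposition with some $R_c$. So the hypothesis on $h_*$ gives $M\cong\overline M(-\sslash U)$ for a functor $\overline M$ on $\mathcal S$.

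The Bredon homology theories with coefficients in $\overline M(-\sslash G)$ form an equivariant homology theory on $\F$, cf.\ \cite[Sec.~3]{Lu02}. Indeed, the Bredon chain groups are the sums of the groups $\overline M(T\sslash G)$ over the orbits $T$ of cells. Induction along an admissible map preserves the set of these orbits, and it preserves their transport groupoids up to equivalence. For this theory $\delta_*=\theta^U$ is bijective by Lemmas~\ref{key} and~\ref{compat}.
\end{proof}

\subsection{Extension from finite groups}

A \emph{theory for finite groups} consists of the data of Definition~\ref{def}, given only for finite groups and injective homomorphisms $\alpha$, and satisfying (E1)--(E3).

\begin{thm}\label{finite}
Restriction is an equivalence of categories from proper equivariant homology theories to theories for finite groups.
\end{thm}

\begin{proof}
Write Hall's group $U$ as the union of finite subgroups $K_1\le K_2\le\cdots$. Given a theory $\KK^?_*$ for finite groups, define a proper $U$-homology theory by
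\[h_*(Y)=\colim_n\KK^{K_n}_*(Y),\]
with transition maps induced by $(K_n,Y)\to(K_{n+1},Y)$. Every map $(j,f)\colon(L,X)\to(U,Y)$ with $L$ finite and $j$ injective induces $(j,f)_*\colon\KK^L_*(X)\to h_*(Y)$. This is compatible with composition. By (E3), it does not change when $(j,f)$ is composed with $(c_u,\,y\mapsto uy)$ for $u\in U$.

If $Y=U\times_LX$, then $(j,f)_*$ is bijective, since the disjoint union axiom and cofinality give
\[h_*(Y)=\colim_n\colim_{m\ge n}\KK^{K_n}_*(K_m\times_LX)=\colim_n\KK^{K_n}_*(K_n\times_LX)\cong\KK^L_*(X).\]
Taking $X=\pt$ shows, as in the previous proof, that centralisers act trivially. By Theorem~\ref{classification}, $h_*\cong\HH^U_*$ for a proper equivariant homology theory $\HH^?_*$, depending functorially on $\KK^?_*$.

We obtain isomorphisms $\KK^L_*(X)\cong h_*(U\times_LX)\cong\HH^L_*(X)$. By (U1) and (E3), they do not depend on the embedding $j$. Hence they commute with induction along every injection $L\to L'$: embed $L'$ into $U$ and use the composite embedding for $L$. So $\HH^?_*$ restricts to $\KK^?_*$.

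Conversely, suppose that $\KK^?_*$ is the restriction of a proper theory $\HH^?_*$. The canonical transformation $h_*\to\HH^U_*$ is bijective on orbits, and is therefore an isomorphism. By Theorem~\ref{classification}, the two constructions are inverse to each other.
\end{proof}

\section{The representation theorem}\label{sec:rep}

By Theorem~\ref{classification}, a groupoid spectrum represents $\HH^?_*$ as soon as its restriction to $\OO$ represents $\HH^U_*$. So we have to extend a given $\OO$-spectrum to all groupoids without changing it on $\OO$. We use an explicit left Kan extension.

\subsection{From $\OO$-spectra to groupoid spectra}

For a small groupoid $\G$, let $\C(\G)$ be the following category. An object $(S,F)$ consists of $S\in\OO$ and a faithful functor $F\colon S\sslash U\to\G$. A morphism $(a,\eta)\colon(S,F)\to(S',F')$ consists of a $U$-map $a\colon S\to S'$ and a natural isomorphism $\eta\colon F\Rightarrow F'\circ(a\sslash U)$. For an $\OO$-spectrum $D$, put
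\[\Psi(\G)=\hocolim_{(S,F)\in\C(\G)}S,\qquad\widehat D(\G)=\hocolim_{(S,F)\in\C(\G)}D(S)\cong\Psi(\G)^?_+\wedge_\OO D.\]
Both are strictly functorial in faithful functors. An equivalence $\G\to\G'$ induces an equivalence $\C(\G)\to\C(\G')$ over $\OO$. Hence $\widehat D$ is a groupoid spectrum.

For $T\in\OO$, let $B(T)$ and $D'(T)$ be the homotopy colimits of $S$ and of $D(S)$ over the objects $a\colon S\to T$ of the slice category $\OO/T$. As this category has a terminal object, the canonical maps $B(T)\to T$ and $D'(T)\to D(T)$ are a $U$-homotopy equivalence and a weak equivalence, respectively. The functor $\OO/T\to\C(T\sslash U)$, $a\mapsto(S,a\sslash U)$, is strictly natural in $T$. It induces natural maps
\[\iota\colon B(T)\to\Psi(T\sslash U)\qquad\text{and}\qquad\iota_D\colon D'(T)\to\widehat D(T\sslash U).\]
The second is obtained from the first by applying $(-)^?_+\wedge_\OO D$.

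\begin{lemma}\label{unit}
For every equivariant homology theory $\HH^?_*$ on $\F$, the map $\HH^U_*(\iota)$ is bijective.
\end{lemma}

\begin{proof}
Let $(S,F)\in\C(T\sslash U)$. Denote by $c(u,x)\in U$ the group element underlying $F(u\colon x\to ux)$. Let $Z_F=U\times S$, with the $(U\times U)$-action
\[(g,u)\cdot(v,x)=(g\,v\,c(u,x)^{-1},\,ux).\]
This is a transitive set. The stabiliser of $(1,x)$ is $\{(c(u,x),u)\mid u\in U_x\}$, which lies in $\Gamma(U)$ since $F$ is faithful. The map $\pi\colon Z_F\to T$, $(v,x)\mapsto vF(x)$, is $\pr_1$-equivariant. A morphism $(a,\eta)$ induces the map $(v,x)\mapsto(v\eta_x^{-1},ax)$.

This defines an equivalence from $\C(T\sslash U)$ to the category of transitive $(U\times U)$-sets $Z$ with isotropy in $\Gamma(U)$, equipped with a $\pr_1$-equivariant map $\pi\colon Z\to T$. Indeed, every $(U\times1)$-map $Z_F\to Z_{F'}$ has the stated form for unique functions $a$ and $\eta$. Compatibility with the second factor and with $\pi$ says exactly that $(a,\eta)$ is a morphism. For essential surjectivity, choose a section $s$ of $Z\to S=Z/(U\times1)$. Then define $F(x)=\pi(s(x))$, and define $c$ by $(c(u,x),u)\cdot s(x)=s(ux)$.

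Put $Y=\hocolim_{\C(T\sslash U)}Z_F$. This is a $(U\times U)$-CW-complex with isotropy in $\Gamma(U)$, and $Y/(U\times1)=\Psi(T\sslash U)$. For $L\in\Gamma(U)$, the space $Y^L$ is the nerve of a category equivalent to that of all diagrams $(U\times U)/L\to Z\to T$. The components of this category are indexed by $T^L$, and each has an initial object. Therefore $\pi$ and a classifying map give an equivariant homotopy equivalence $Y\to T\times W_U$. By Lemma~\ref{key} and (E2), both maps in
\[(U,T)\xleftarrow{\ (\pr_1,\pi)\ }(U\times U,Y)\longrightarrow(U,\Psi(T\sslash U))\]
induce isomorphisms.

If $F=a\sslash U$, then $c(u,x)=u$, so the map $S\to Z_F$, $x\mapsto(1,x)$, is $\Delta$-equivariant. These maps are natural in $a\in\OO/T$, and so give an admissible map $(U,B(T))\to(U\times U,Y)$. Its composite with the left-hand map is the homotopy equivalence $B(T)\to T$. Its composite with the right-hand map is $\iota$.
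\end{proof}

\begin{prop}\label{criterion}
Let $\HH^?_*$ be an equivariant homology theory on $\F$. If the $\OO$-spectrum $D$ represents $\HH^U_*$, then $\iota_D$ is a weak equivalence and $\HH^?_*\cong H^?_*(-;\widehat D)$.
\end{prop}

\begin{proof}
On homotopy groups, $\iota_D$ is the map $\HH^U_*(\iota)$, which is bijective by Lemma~\ref{unit}. The weak equivalences $D\leftarrow D'\to\widehat D(-\sslash U)$ give $\HH^U_*\cong H^U_*(-;\widehat D)$. By full faithfulness in Theorem~\ref{classification}, this extends to an isomorphism of equivariant homology theories.
\end{proof}

\subsection{Representing theories and their morphisms}

\begin{thm}\label{main}
Let $\F$ be a family of finitely generated groups with countably many isomorphism types. Every equivariant homology theory on $\F$ is representable. Every morphism $t\colon H^?_*(-;E_1)\to H^?_*(-;E_2)$ of theories on $\F$ is induced by a zig-zag of maps of groupoid spectra whose backward arrows are $\F$-equivalences. If $t$ is an isomorphism, all arrows can be chosen to be $\F$-equivalences.
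\end{thm}

\begin{proof}
Choose $U$ countable. It has countably many finitely generated subgroups, so $\OO$ is countable. The first claim now follows from Theorem~\ref{single}(a) and Proposition~\ref{criterion}.

For the other claims, let $E$ be a groupoid spectrum and $D=E(-\sslash U)$. We compare $E$ with $\widehat D$. For $(S,F)\in\C(\G)$, let $P(S,F)$ be the comma groupoid whose objects are the pairs $(x,\gamma)$ with $x\in S$ and $\gamma\colon y\to F(x)$ in $\G$. The projection $P(S,F)\to S\sslash U$ is an equivalence. The projection $P(S,F)\to\G$, $(x,\gamma)\mapsto y$, is faithful. A morphism $(a,\eta)$ acts by $(x,\gamma)\mapsto(ax,\eta_x\gamma)$. This is strictly functorial and strictly compatible with both projections, and it is natural in $\G$. We obtain maps of groupoid spectra
\[\widehat D\xleftarrow{\ \simeq\ }\widetilde E\xrightarrow{\ \varepsilon\ }E,\qquad\widetilde E(\G)=\hocolim_{\C(\G)}E(P(S,F)).\]

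For $a\colon S\to T$ in $\OO$, the section $x\mapsto(x,\id_{a(x)})$ of $P(S,a\sslash U)\to S\sslash U$ is natural in $a$ and $T$. These sections lift $\iota_D$ to a map $D'\to\widetilde E(-\sslash U)$. Its composite with $\varepsilon$ is the canonical equivalence $D'\to D$. By Proposition~\ref{criterion}, the lift is a weak equivalence. Hence $\varepsilon$ is a weak equivalence on each $T\sslash U$, and thus an $\F$-equivalence by (U1). We have also shown that the restriction of $\widehat D\leftarrow\widetilde E\to E$ to $\OO$ is inverse to $D\leftarrow D'\to\widehat D(-\sslash U)$ in the derived category.

Now let $D_i=E_i(-\sslash U)$. By Theorem~\ref{single}(a), $t^U$ is induced by a morphism $\tau\colon D_1\to D_2$ in the derived category. Represent $\tau$ by a zig-zag and apply $\widehat{(-)}$, which preserves weak equivalences. This gives
\[E_1\leftarrow\widetilde E_1\to\widehat D_1\dashrightarrow\widehat D_2\leftarrow\widetilde E_2\to E_2.\]
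By the previous paragraph and the naturality of $\iota_D$ in $D$, its restriction to $\OO$ is $\tau$. So it induces $t^U$, and hence $t$ by Theorem~\ref{classification}. If $t$ is an isomorphism, then so is $\tau$, which can then be represented by weak equivalences.
\end{proof}

\subsection{Cohomology theories}

Equivariant cohomology theories are defined dually, with products in the disjoint union axiom. They arise from contravariant groupoid spectra \cite[Ex.~1.8]{Lu05}.

\begin{thm}\label{coh}
For every family $\F$, every equivariant cohomology theory on $\F$ comes from a contravariant groupoid spectrum.
\end{thm}

\begin{proof}
Over any small category, every cohomology theory is represented by a diagram of $\Omega$-spectra \cite{Ba}, \cite[Sec.~5.2]{La}. An objectwise homology isomorphism of spaces is an objectwise stable equivalence, so Lemma~\ref{standard}(b) holds for cohomology theories. Lemmas~\ref{key}, \ref{compat} and~\ref{unit} and the full faithfulness in Theorem~\ref{classification} use only this fact and the axioms. They therefore hold with all arrows reversed.

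Represent the theory for $U$ by a contravariant $\OO$-$\Omega$-spectrum $D$, and put $E(\G)=\mathrm{map}_\OO(\Psi(\G)^?_+,D)$. By Lemma~\ref{unit}, $E(-\sslash U)$ is weakly equivalent to $D$. Full faithfulness completes the proof.
\end{proof}

\section{Arbitrary isotropy groups}\label{sec:large}

We now prove Theorem~\ref{C}. The positive part follows from Proposition~\ref{criterion}. For the counterexamples, we construct a non-representable theory over a very simple poset and then realise that poset by groups.

\subsection{Consequences of the continuum hypothesis}

\begin{prop}\label{CH}
If $2^{\aleph_0}=\aleph_1$, then statements (b) and (c) of Theorem~\ref{C} hold.
\end{prop}

\begin{proof}
Let $\F$ be the family of countable groups, and choose $U$ of cardinality $2^{\aleph_0}$. Then $\OO$ has $2^{\aleph_0}=\aleph_1$ morphisms. Theorem~\ref{single}(b) and Proposition~\ref{criterion} give (b).

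Let $\HH^?_*$ be continuous. We have just found $D$ with $\HH^?_*\cong H^?_*(-;\widehat D)$ on $\F$. We claim that both theories have the following property:
\begin{equation}\label{star}
\colim_{K\le G\text{ countable}}\HH^K_*(\pt)\xrightarrow{\ \cong\ }\HH^G_*(\pt)\qquad\text{for all }G.
\end{equation}
For $\HH^?_*$ this follows from continuity. For $\widehat D$, regard groups as groupoids with one object. For $S\in\OO$, every functor $S\sslash U\to G$ is isomorphic to one with values in a countable subgroup. A natural isomorphism between two such functors is determined by one component, and also takes values in a countable subgroup. So $\bigcup_K\C(K)\to\C(G)$ is an equivalence over $\OO$, and $\pi_*\widehat D(G)=\colim_K\pi_*\widehat D(K)$.

The classifying space $E_\F G$ has the model $\hocolim_KG/K$, with $K$ running through the countable subgroups. By Lemma~\ref{standard}(c), property \eqref{star} says that $E_\F G\to\pt$ induces an isomorphism. Apply this to all subgroups $H\le G$, and use $G/H\times E_\F G\simeq G\times_HE_\F H$. It follows that $X\times E_\F G\to X$ induces an isomorphism for all orbits $X$, and hence for all $G$-CW-complexes.

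The isomorphism on $\F$ therefore extends to all $G$-CW-complexes. The extension commutes with an admissible map $(\alpha,f)$, since that map is covered by the product of $f$ with an $\alpha$-equivariant map $E_\F H\to E_\F G$.
\end{proof}

\subsection{A non-representable theory over a poset}

We use the following results of \cite{CKN}; both are stated in its introduction. For a hereditary ring $R$, every cohomological functor on perfect complexes is the restriction of a representable functor on $D(R)$ if and only if the pure global dimension of $R$ is at most $2$. This property fails for $R=k\langle x,y\rangle$ if $k$ is a field with $|k|\ge\aleph_2$.

Let $I$ be a set of cardinality $\aleph_2$. Let $\mathcal P$ be the poset $\{o\}\sqcup I$ whose only strict relations are $o<i$ for $i\in I$.

\begin{prop}\label{poset}
There is a homology theory $h_*$ on contravariant $\mathcal P$-spaces which is not represented by a $\mathcal P$-spectrum.
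\end{prop}

\begin{proof}
Write $I=J\sqcup\{0,1,\infty\}$, and let $\Lambda=\Q\langle t_j\mid j\in J\rangle$ be the free associative algebra. It is hereditary, and it surjects onto $k\langle x,y\rangle$ for a field $k$ of characteristic zero and cardinality $\aleph_2$. Restriction along a surjection of rings preserves pure exactness, and it preserves and reflects pure injectivity. So it preserves pure injective dimension. Hence the pure global dimension of $\Lambda$ is at least $3$.

Dualise perfect complexes and use $\Lambda\cong\Lambda^{\mathrm{op}}$. We obtain a homological functor $\Phi$ on perfect complexes of right $\Lambda$-modules which is not of the form $H_0(-\otimes^L_\Lambda N)$. A homological functor on the compact objects of a compactly generated triangulated category extends, uniquely up to isomorphism, to a homological functor preserving sums \cite[Sec.~2]{Kr}. We extend $\Phi$ to $D(\Lambda)$ in this way.

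Next we exhibit $D(\Lambda)$ as a retract of the category of contravariant $\mathcal P$-spectra. Put $t_0=0$ and $t_1=1$. For a complex $M$ of right $\Lambda$-modules, define a diagram of rational chain complexes, and thus of spectra, by
\[\mathsf RM(o)=M^2,\qquad\mathsf RM(i)=M.\]
The structure maps are $m\mapsto(m,mt_i)$ for $i\ne\infty$, and $m\mapsto(0,m)$ for $i=\infty$. Conversely, for a contravariant $\mathcal P$-spectrum $Y$ with diagram of rational chains $Y_\Q$, put
\[\mathsf LY=\mathrm{cone}\Bigl(\bigoplus_{i\in I}Y_\Q(i)\otimes_\Q\Lambda\longrightarrow(Y_\Q(o)\otimes_\Q\Lambda)^2\Bigr).\]
Here $y\otimes\lambda$ is sent to $(\bar y\otimes t_i\lambda,\,-\bar y\otimes\lambda)$ for $i\neq\infty$, and to $(\bar y\otimes\lambda,0)$ for $i=\infty$, where $\bar y$ is the image of $y$ in $Y_\Q(o)$. Both $\mathsf R$ and $\mathsf L$ preserve homotopy colimits.

For $Y=\mathsf RM$, view the target as $2\times2$-matrices over $M\otimes\Lambda$, with rows indexed by the two copies of $M$. The summands $i=0,\infty,1$ send $z\in M\otimes\Lambda$ to
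\[\begin{pmatrix}0&-z\\0&0\end{pmatrix},\qquad\begin{pmatrix}0&0\\z&0\end{pmatrix},\qquad\begin{pmatrix}z&-z\\z&-z\end{pmatrix}.\]
So their sum maps isomorphically onto the kernel of the trace. After cancelling them, we are left with
\[\bigoplus_{j\in J}M\otimes\Lambda\to M\otimes\Lambda,\qquad m\otimes\lambda\mapsto m\otimes t_j\lambda-mt_j\otimes\lambda.\]
This is the standard resolution of a module over a free algebra. Hence $\mathsf L\mathsf RM\simeq M$, naturally in $M$.

Define the reduced theory $h_n(Y)=\Phi(\Sigma^{-n}\mathsf L\Sigma^\infty Y)$, and suppose that $D$ represents it. Then $\Phi\mathsf L$ and $\pi_0(-\wedge^L_{\mathcal P}D)$ are isomorphic on finite spectra \cite[Sec.~5.1]{La}. By the uniqueness of extensions, they are isomorphic on all spectra. Therefore $\Phi(M)\cong\pi_0(\mathsf RM\wedge^L_{\mathcal P}D)$. The functor $M\mapsto\mathsf RM\wedge^L_{\mathcal P}D$ is a colimit-preserving functor of $\infty$-categories from $\Lambda$-modules to spectra. Such a functor has the form $-\otimes^L_\Lambda N$ \cite[Sec.~4.8.4,~7.1.2]{HA}. This contradicts the choice of $\Phi$.
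\end{proof}

\subsection{Realising the poset by groups}

Call non-trivial groups $(K_i)_{i\in I}$ \emph{rigid} if there is no injection $K_i\to K_j$ for $i\neq j$, and every injection $K_i\to K_i$ is bijective.

\begin{prop}\label{realise}
Let $(K_i)_{i\in I}$ be rigid. There is an equivariant homology theory on all groups whose restriction to any family containing the $K_i$ is not representable. It is continuous if the $K_i$ are finitely generated.
\end{prop}

\begin{proof}
For a $G$-CW-complex $X$, define a contravariant $\mathcal P$-space by
\[QX(o)=X/G,\qquad QX(i)=\Bigl(\coprod_{L\le G,\ L\cong K_i}X^L\Bigr)\Big/G,\]
with the evident maps $QX(i)\to QX(o)$. The functor $Q$ preserves homotopies, disjoint unions and cell attachments. So $\HH^G_*(X)=h_*(QX)$, with $h_*$ from Proposition~\ref{poset}, is a $G$-homology theory.

An admissible map $(\alpha,f)$ acts by $[L,x]\mapsto[\alpha(L),f(x)]$, and (E1) and (E3) are clear. The cells of $QX(i)$ are indexed by an orbit of cells of $X$ together with a conjugacy class of subgroups isomorphic to $K_i$ in its isotropy group. Admissible induction does not change these data, which gives (E2).

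Let $G$ be the free product of the $K_i$. Define $s\colon\mathcal P\to\Or(G)$ by $s(o)=G/1$ and $s(i)=G/K_i$, with the canonical projections. By rigidity, $Q(s(z))=\mathcal P(-,z)$ for every $z\in\mathcal P$. By induction over cells, the natural map $Y\to Q(Y\times_{\mathcal P}s)$ is then an isomorphism for every free $\mathcal P$-CW-complex $Y$. Thus
\[h_*(Y)\cong\HH^G_*(Y\times_{\mathcal P}s).\]
The isotropy groups of $Y\times_{\mathcal P}s$ are trivial or conjugate to some $K_i$. If an $\Or(G)$-spectrum $D$ represented $\HH^G_*$ on such complexes, then $D\circ s$ would represent $h_*$. This is impossible.

For any group $G$, the set $Q(\pt)(i)$ consists of the conjugacy classes of subgroups isomorphic to $K_i$. If $K_i$ is finitely generated, this set commutes with directed unions of groups. Directed colimits of sets are homotopy colimits, so continuity follows from Lemma~\ref{standard}(c).
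\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
The discrete category $I$ embeds fully into the category of graphs \cite[Thm.~2.65]{AR}; let $\Gamma_i$ be the resulting graphs. Prze\'zdziecki \cite{Pr} constructs a functor $F$ from graphs to non-trivial groups such that every non-trivial homomorphism $F\Gamma\to F\Gamma'$ is conjugate to one induced by a map of graphs. The groups $F\Gamma_i$ are therefore rigid. Proposition~\ref{realise} gives the first assertion.

By Proposition~\ref{CH}, (a) implies (b) and (c). Suppose instead that $2^{\aleph_0}\ge\aleph_2$. For a sufficiently large prime $p$, there are $2^{\aleph_0}$ non-isomorphic infinite two-generator groups all of whose proper non-trivial subgroups have order $p$ \cite[\S28]{Ol}. Any $\aleph_2$ of them are rigid. By Proposition~\ref{realise}, both (b) and (c) fail.
\end{proof}

\section{Induction along all homomorphisms}\label{sec:extended}

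An \emph{extended} equivariant homology theory has maps $(\alpha,f)_*$ for all maps of pairs, admissible or not. They satisfy (E1) and (E3), and they satisfy (E2) on a pair $(X,A)$ whenever $\ker\alpha$ acts freely on $X\setminus A$; cf.\ \cite[Def.~10.1]{Lu20}. An equivalence-preserving functor $E$ from groupoids and all functors to spectra defines such a theory \cite[Thm.~10.3]{Lu20}.

To prove Theorem~\ref{D}, we build a non-vanishing Toda bracket into the maps induced by surjections of cyclic groups. Such brackets are the classical obstruction to making a homotopy commutative cube strictly commutative.

\subsection{The example}

Let $N=105^2$, and put
\[n_0=N,\qquad n_1=N/3,\qquad n_2=N/15,\qquad n_3=N/105.\]
Define non-equivariant homology theories
\[k^{n_0}_*=k^{n_1}_*=H_*(-;\Z_{(2)}),\qquad k^{n_2}_*=H_*(-;\mathbb F_2),\qquad k^{n_3}_*=H_{*-1}(-;\mathbb F_2),\]
and $k^n_*=0$ for all other $n\geq1$. For $m\mid n$, define $\tau_{n,m}\colon k^n_*\to k^m_*$ as follows. It is the identity if $m=n$. The maps $\tau_{n_0,n_1}$, $\tau_{n_1,n_2}$ and $\tau_{n_2,n_3}$ are multiplication by $2$, reduction modulo $2$, and the Bockstein. All other maps are zero. Consecutive composites of these three maps vanish, and each quotient $n_i/n_{i+1}$ is prime. Hence $\tau_{m,l}\tau_{n,m}=\tau_{n,l}$ whenever $l\mid m\mid n$.

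For a $G$-CW-pair $(X,A)$, put
\[I_nX=\Bigl(\coprod_{g\in G\text{ of order }n}X^g\Bigr)\Big/G,\qquad\HH^G_*(X,A)=\bigoplus_nk^n_*(I_nX,I_nA).\]
A map $(\alpha,f)\colon(H,X)\to(G,Y)$ decomposes $I_nX$ into open and closed subsets $I_{n,m}$, according to the order $m$ of $\alpha(h)$. It maps $I_{n,m}$ to $I_mY$ by $[h,x]\mapsto[\alpha(h),f(x)]$. On the corresponding summand, define $(\alpha,f)_*$ to be $\tau_{n,m}$ followed by the induced map in $k^m_*$.

\begin{lemma}
This defines an extended equivariant homology theory.
\end{lemma}

\begin{proof}
Each $I_n$ preserves homotopies, disjoint unions and cell attachments, so $\HH^G_*$ is a $G$-homology theory. Axiom (E1) follows from the transitivity of $\tau$. Axiom (E3) holds since $[h,x]=[ghg^{-1},gx]$.

The relative cells of $(I_nX,I_nA)$ are indexed by an orbit of cells in $X\setminus A$ together with a conjugacy class of elements of order $n$ in its isotropy group. Suppose that $\ker\alpha$ acts freely on $X\setminus A$. Then $I_{n,m}$ has no relative cells for $m\ne n$, and $I_{n,n}\to I_n(\alpha_*X)$ is a bijection on relative cells. This gives (E2).
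\end{proof}

\subsection{The obstruction}

\begin{proof}[Proof of Theorem~\ref{D}]
Let $V$ be a classifying space for the proper subgroups of $\Z/105$, and let $cV$ be its cone. Let $n$ run through the eight integers with $105\mid n\mid N$, and let $\Z/n$ act on $V$ through $\Z/105$.

An element $g\in\Z/n$ is a generator if and only if its image in $\Z/105$ is one. In that case $V^g$ is empty and $(cV)^g$ is a point. Otherwise both spaces are contractible. Their quotients by the group $\Z/n$ of odd order are then $\Z_{(2)}$-acyclic, by transfer. So for CW-complexes $Y$ with trivial action, and likewise for pairs,
\begin{equation}\label{cube}
\HH^{\Z/n}_*(Y\times(cV,V))\cong\bigoplus_{g\in(\Z/n)^\times}k^n_*(Y).
\end{equation}
The projection $\Z/n\to\Z/m$ maps the summand of $g$ to the summand of its image by $\tau_{n,m}$.

Suppose that $\HH^?_*$ comes, on finite cyclic groups, from a functor $E$ defined on all functors of groupoids. Put
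\[F_n=(cV/V)^?\wedge_{\Or(\Z/105)}E\bigl(?\sslash(\Z/n)\bigr).\]
The functors $T\sslash(\Z/n)\to T\sslash(\Z/m)$ make these spectra into a strictly commutative cube. It represents the cube of homology theories \eqref{cube}. In particular, $F_n$ is weakly contractible unless $n$ is one of the $n_i$.

For $d\mid35$, let $Q_d$ be the mapping cone of $F_{N/d}\to F_{N/3d}$. These cones form a commutative square with
\[Q_5\simeq F_{n_2},\qquad Q_7\simeq\ast,\qquad Q_{35}\simeq F_{n_3}.\]
Therefore the composite $Q_1\to Q_5\to Q_{35}$ is null.

Let $b\in\pi_0F_{n_1}$ be the element $1\in\Z_{(2)}$ in the summand $g=1$. Then $2b$ comes from $\pi_0F_{n_0}$, so the image $\bar b\in\pi_0Q_1$ satisfies $2\bar b=0$. The cofibre sequence $\mathbb{RP}^2\to S^2\xrightarrow{2}S^2$ provides a class $x\in\pi_2(Q_1\wedge\mathbb{RP}^2)$ which the pinch map takes to $\bar b$. Consider its image
\[y\in\pi_2(Q_5\wedge\mathbb{RP}^2)\cong\bigoplus_gH_2(\mathbb{RP}^2;\mathbb F_2).\]
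The pinch map takes $y$ to $\tau_{n_1,n_2}(b)$, the generator of the summand $g=1$. Since the pinch map is an isomorphism on $H_2(-;\mathbb F_2)$, the class $y$ is the fundamental class in that summand. Its image in
\[\pi_2(Q_{35}\wedge\mathbb{RP}^2)\cong\bigoplus_gH_1(\mathbb{RP}^2;\mathbb F_2)\]
is the Bockstein of the fundamental class, which is non-zero. This contradicts the vanishing of $Q_1\to Q_{35}$.
\end{proof}

\end{document}
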